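\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\N}[1]{\abs{#1}^2}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{heading}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\noindent{\bf\large The complex Lorentzian Leech lattice and the prime 13}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\small Abstract: We give a short proof of Basak's theorem that 16 complex reflections of order three, forming the diagram $M_{666}$, generate the automorphism group of the Lorentzian Leech lattice over $\ZZ[e^{2\pi i/3}]$. The only non-elementary fact used is the covering radius of the Leech lattice. The Suzuki group, on which the earlier proofs depend, is replaced by a Frattini argument at the prime 13 combined with complex conjugation.\\
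{\it keywords:} complex Leech lattice, complex hyperbolic reflection group, Coxeter diagram, Frattini argument.}

\section{Introduction}

Write $\omega=e^{2\pi i/3}$, $\theta=\omega-\bar\omega=\sqrt{-3}$ and $\EE=\ZZ[\omega]$. The complex Lorentzian Leech lattice $L$ is a Hermitian $\EE$-lattice of signature $(13,1)$. Each of its roots, the vectors of norm 3, determines a complex reflection of order 3. Basak \cite{Ba} found 26 roots whose diagram is the incidence graph $D$ of $P^2(\FF_3)$. Sixteen of them form the tree $M_{666}$ (or $Y_{555}$) that occurs in the presentation of the bimonster. Let $R_1$ and $R_2$ be the groups generated by the reflections in the 16 and the 26 roots, and let $R(L)$ be the group generated by all the reflections of $L$. We prove the main theorem of \cite{Ba}.

\begin{theorem}\label{main}
$R_1=R_2=R(L)=\Aut(L)$.
\end{theorem}

The proof in \cite{Ba} runs a height reduction algorithm on a computer. Allcock \cite{A2} gave a proof by hand, which is the simplest one we know and the closest to ours. It draws on the classification of Eisenstein Niemeier lattices (he notes that this could be shortened), on tables of the words of two ternary codes, and on the analogous generation theorem in signature $(9,1)$ from \cite{A1}. Both proofs finish with the fact that the isometry group of the complex Leech lattice is $6\cdot Suz$, where $Suz$ is Suzuki's sporadic simple group.

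We need none of these results. Apart from textbook algebra, we quote only the following theorem, which both earlier proofs also use. It is due to Conway \cite{C1} and Conway, Parker and Sloane \cite{CPS}; Borcherds \cite{Bo} gives a short proof.

\begin{theorem}\label{cover}
A positive definite even unimodular $\ZZ$-lattice of rank 24 with no vectors of norm 2 has covering radius $\sqrt2$.
\end{theorem}

The argument has three steps, carried out in sections three, four and five.

(1) Products of reflections along paths in $D$ can be computed directly. They show that $R_1=R_2$, and that this group $R$ contains the scalars and $PGL_3(\FF_3)$.

(2) For a certain null vector $\rho$, we show that $R$ contains the translations fixing $\rho$. Theorem \ref{cover} then shows that $R$ is normal in $\Aut(L)$, and that the quotient comes from a finite group acting on $\rho^\perp/\rho$.

(3) We adjoin complex conjugation to $\Aut(L)$. The Frattini argument for an element of order 13 in $PGL_3(\FF_3)$ shows that the quotient of the enlarged group by $R$ is cyclic of order dividing 4. In this cyclic group, conjugation is an involution lying outside the index two subgroup $\Aut(L)/R$. Hence that subgroup is trivial.

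Step (3) is the main new idea. Steps (1) and (2) follow the outline of \cite{A2}, with short direct arguments in place of the results quoted there. The coordinates, the vector $\rho$ (see also \cite{AB}), the use of the simplicity of $PGL_3(\FF_3)$, and the construction of translations from pairs of roots $r,r+\rho$ are taken from \cite{A2}. Completing paths to 12-gons comes from \cite{CS} and \cite{Ba}. The reduction in \ref{reduce} is Conway's method \cite{C3}, as adapted in \cite{A1}. Conway used a Frattini argument of a similar kind, at the prime 23, to prove that $Co_1$ is simple \cite{C2}.

\section{Notation and basic definitions}

\begin{heading}{\bf The lattice.}
Let $V=\CC^{14}$, with one coordinate $x_0$ and one coordinate $x_p$ for each point $p$ of $P^2(\FF_3)$. Put
\[
\ip{x}{y}=-x_0\bar y_0+\sum_p x_p\bar y_p ,\qquad \N{x}=\ip{x}{x}.
\]
A point $p$ also denotes the vector with $x_p=\theta$. A line $l$ also denotes the vector with $x_0=1$ and $x_p=1$ for $p\in l$. All other coordinates of these vectors are zero. The 26 vectors have norm 3. We have $\ip{p}{l}=\theta$ if $p\in l$, and all other pairs are orthogonal.

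Let $L$ be their $\EE$-span, and write $\Gamma=\Aut(L)$. All inner products in $L$ are divisible by $\theta$. The simple group $G=PGL_3(\FF_3)$ acts on $L$ by permuting coordinates.

We write $K'$ for the dual of a lattice $K$. The following observation will be used twice.
\begin{itemize}
\item[$(*)$] If $n$ vectors of $L$ have Gram determinant $\theta^n$, then their span $K$ satisfies $K=\theta K'$ and $L=K\oplus K^\perp$.
\end{itemize}
Indeed, their Gram matrix divided by $\theta$ is invertible over $\EE$. This gives $K=\theta K'$, so the orthogonal projection of $L$ to $K\otimes\CC$ lies in $K$.
\end{heading}

\begin{heading}{\bf Reflections and chains.}
The reflection in a root $r$ is
\[
\phi_r(x)=x+\tfrac13(\omega-1)\ip{x}{r}\,r .
\]
It preserves $L$, because $(\omega-1)\theta/3=\omega^2$. It is unchanged when $r$ is multiplied by a unit, and $g\phi_rg^{-1}=\phi_{gr}$ for $g\in\Gamma$. If $r,s$ are roots with $\ip{r}{s}=\theta$, then
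\begin{equation}\label{braid}
\phi_s(r)=r+\omega^2s,\qquad \phi_r(s)=s-\omega^2r,\qquad \phi_r\phi_s(r)=\omega^2s .
\end{equation}
A \emph{chain} is a sequence of roots $r_1,\dots,r_n$ with $\ip{r_i}{r_{i+1}}=\theta$ and all other pairs orthogonal. By \eqref{braid},
\begin{equation}\label{shift}
\phi_{r_1}\phi_{r_2}\dotsm\phi_{r_n}(r_i)=\omega^2r_{i+1}\qquad(i<n).
\end{equation}
The Gram determinant of a chain satisfies $\Delta_n=3\Delta_{n-1}-3\Delta_{n-2}$, with $\Delta_0=1$ and $\Delta_1=3$. Thus $\Delta_4=3^2$ and $\Delta_{10}=-3^5$. An induced path in $D$ becomes a chain after changes of sign; vertices two steps apart receive opposite signs.
\end{heading}

\begin{heading}{\bf The diagram $M_{666}$.}\label{labels}
We use the labels of \cite{CS}. Throughout, $\{i,j,k\}=\{1,2,3\}$. The points are $a,a_i,c_i,e_i,g_i$, and the lines are
\begin{gather*}
f=\{a,e_1,e_2,e_3\},\qquad b_i=\{a,a_i,c_i,g_i\},\qquad d_i=\{c_i,e_i,g_j,g_k\},\\
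f_i=\{e_i,g_i,a_j,a_k\},\qquad z_i=\{a_i,e_i,c_j,c_k\}.
\end{gather*}
The diagram $M_{666}$ is the union of the three paths $a,b_i,c_i,d_i,e_i,f_i$.
\end{heading}

\section{The 12-gons of the root diagram}

\begin{heading}{\bf The 12-gon opposite a path.}\label{gon}
Let $F$ be a path $p,l,p',l'$ with four vertices in $D$. Let $C(F)$ consist of the vertices that are neither in $F$ nor joined to it. Choose affine coordinates in which $l$ is the line at infinity, $p$ and $p'$ are the horizontal and vertical directions, and $l'$ is the line $x=0$. Then $C(F)$ consists of the six points $(\pm1,y)$ and the six lines of slope $\pm1$. Each of these lines contains two of the six points. The elements
\[
\tau(x,y)=(-x,y+1),\qquad \iota(x,y)=(x,-y)
\]
of $G$ fix each vertex of $F$, and $\iota\tau\iota^{-1}=\tau^{-1}$. The map $\tau$ permutes the six points cyclically, and consecutive points are joined by a line of slope $\pm1$. So $C(F)$ is a 12-gon, which $\tau$ rotates by two steps.

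Starting at any vertex, number its roots $r_1,\dots,r_{12}$ in the direction of this rotation. Choose their signs so that $\ip{r_i}{r_{i+1}}=\theta$. Then $\tau r_i=-r_{i+2}$.

The four roots of $F$, together with any ten consecutive $r_i$, have Gram determinant $\Delta_4\Delta_{10}=\theta^{14}$. By $(*)$, \emph{they form a basis of $L$, and $L=\theta L'$}. In particular any ten consecutive $r_i$ span $F^\perp$.
\end{heading}

\begin{remark}
For $F=(c_3,d_3,e_3,f_3)$ such a basis can be chosen inside $M_{666}$. This identifies our setting with that of \cite{Ba}, where the form is the negative of the conjugate of ours. Indeed, take any rank 14 lattice with inner products in $\theta\EE$, and 16 roots in it with diagram $M_{666}$. Since the diagram is a tree, we can multiply the roots by units so that their Gram matrix is ours. Fourteen of them are a basis by $(*)$, and the other two are determined by their inner products. So the lattice and the 16 reflections are isomorphic to ours.
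\end{remark}

\begin{lemma}\label{rotate}
Let $\delta=\phi_{r_1}\dotsm\phi_{r_{11}}$. Then $\delta r_{11}=\omega^2r_{12}$. Moreover $\delta^2=\tau\eta$, where $\eta$ acts as $1$ on $F$ and as $-\omega$ on $F^\perp$.
\end{lemma}

\begin{proof}
By \eqref{shift}, $\delta r_i=\omega^2r_{i+1}$ for $i\le10$. These ten vectors span $F^\perp$. The vectors $\delta r_{11}$ and $\omega^2r_{12}$ lie in $F^\perp$ and have the same inner products with them, so they are equal. Hence $\delta^2r_i=\omega r_{i+2}=-\omega\tau r_i$ for $i\le10$. Finally, $\delta$ and $\tau$ both fix the roots of $F$.
\end{proof}

\begin{proposition}\label{sixteen}
The groups $R_1$ and $R_2$ are equal. This group, from now on called $R$, contains $G$ and the six scalars.
\end{proposition}

\begin{proof}
By \ref{rotate}, a group containing eleven of the reflections of $C(F)$ contains the twelfth. Starting from $M_{666}$, apply this to the following paths, row by row.
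\[
\begin{array}{l|l|l|c}
F&\text{points of }C(F)&\text{lines of }C(F)&\text{new vertex}\\ \hline
c_i,d_i,e_i,f_i& a,a_i,c_j,c_k,e_j,e_k& b_j,b_k,d_j,d_k,f_j,f_k& a_i\\
a,b_i,c_i,d_i& a_j,a_k,c_j,c_k,e_j,e_k& d_j,d_k,f_i,f_j,f_k,z_i& z_i\\
a_i,b_i,c_i,d_i& a_j,a_k,c_j,c_k,e_j,e_k& b_j,b_k,d_j,d_k,f_i,f& f\\
c_j,b_j,a,b_k& a_i,c_i,g_i,e_i,e_j,e_k& d_i,d_k,f_i,f_j,f_k,z_j& g_i
\end{array}
\]
All ten remaining vertices appear, so $R_1=R_2$.

The group $G$ normalizes $R_2$, and $\eta$ commutes with $\tau$ and $\iota$. So $R$ contains $\delta^2\iota\delta^{-2}\iota^{-1}=\tau^2\neq1$. Since $G$ is simple, $G\subseteq R$. It follows that $\eta\in R$.

Change signs to make $F$ a chain $s_1,\dots,s_4$, and put $\beta=\phi_{s_1}\dotsm\phi_{s_4}$. By \eqref{shift} and \eqref{braid}, the map $\omega\beta$ sends
\[
s_1\mapsto s_2\mapsto s_3\mapsto s_4\mapsto\omega^2s_4-\omega s_3+s_2-\omega^2s_1 .
\]
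Its characteristic polynomial on the span of $F$ is therefore $(x^5+\omega)/(x+\omega^2)$. So $\beta^5$ acts as $-\omega^2$ on $F$ and as $1$ on $F^\perp$. Thus $\eta^{-1}\beta^5\in R$ is the scalar $-\omega^2$, which generates the units of $\EE$.
\end{proof}

\section{The reflection group at a Leech cusp}

\begin{heading}{\bf The null vector $\rho$.}
Let $\psi=4+3\omega^2=1-3\omega$, which has norm 13, and let $\rho=(\psi;1,\dots,1)$. This is a null vector fixed by $G$. It lies in $L$, because
\[
\theta p+\sum_{l\ni p}l=(4;1,\dots,1),\qquad \theta l-\sum_{p\in l}p=(\theta;0,\dots,0),
\]
and $\theta$ divides $\psi-4$. Define the \emph{height}
\[
h(x)=\ip{x}{\rho}/\theta=\Bigl(\sum_p x_p-\bar\psi x_0\Bigr)\Big/\theta .
\]
Roots of height 1 are called \emph{Leech roots}. The points are Leech roots, so $\rho$ is primitive.
\end{heading}

\begin{lemma}\label{noroots}
No root is orthogonal to $\rho$.
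\end{lemma}

\begin{proof}
Suppose $x$ is such a root. The 13 elements of $\EE$ of norm at most 3 are distinct modulo $\psi$, so they represent $\EE/\psi\EE$. After adding a multiple of $\rho$ and multiplying by a unit, we may assume $x_0\in\{\theta,1,0\}$. We have
\[
\sum_p x_p=\bar\psi x_0,\qquad \sum_p\N{x_p}=3+\N{x_0},\qquad \sum_{p\in l}x_p\equiv x_0 \pmod\theta\quad\text{for each line } l .
\]

If $x_0=\theta$, then $\sqrt{39}=\abs{\sum x_p}\le\sum\N{x_p}=6$, which is false.

If $x_0=1$, choose a point $q$ with $x_q=0$. Each of the four lines through $q$ has coordinate sum $1$ modulo $\theta$, and $\sum\N{x_p}=4$. So each carries exactly one nonzero coordinate, and this is a cube root of unity. But $\bar\psi=4+3\omega$ is not a sum of four cube roots of unity.

If $x_0=0$, then $\sum x_p=0$ and $\sum\N{x_p}=3$. So there are at most three nonzero coordinates, and some $x_q$ is a unit. But each of the four lines through $q$ must carry a further nonzero coordinate.
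\end{proof}

\begin{heading}{\bf The lattice $\Lambda$ and the translations.}\label{trans}
Let $\Lambda=(L\cap\rho^\perp)/\EE\rho$. For a Leech root $r$, the lattice $H_r=\EE r+\EE\rho$ has Gram determinant $\theta^2$. By $(*)$, $L=H_r\oplus H_r^\perp$. So $\Lambda\cong H_r^\perp$ is positive definite of rank 12, and $\Lambda=\theta\Lambda'$. With the form $B=\frac23\re\ip{\,}{\,}$, it is an even unimodular $\ZZ$-lattice of rank 24. It has no vectors of $B$-norm 2, by \ref{noroots}. So Theorem \ref{cover} applies to it.

Let $A=\{x\in V:h(x)=1\}/\CC\rho$, an affine space over $\Lambda\otimes\CC$. Write $[x]$ for the class of $x$. The classes of lattice vectors form a translate of $\Lambda$ in $A$. Each of these classes contains a Leech root $r$, because $\N{x+n\omega\rho}=\N{x}+3n$ for $n\in\ZZ$. The other Leech roots in the class are the $r+n\rho$ with $n\in\ZZ$.

Let $\TT$ be the group of elements of $\Gamma$ that fix $\rho$ and act trivially on $\Lambda$. It contains $t\colon x\mapsto x+h(x)\rho$. Each $g\in\TT$ acts on $A$ as the translation by some $\lambda\in\Lambda$. For $y\in\rho^\perp$, the equation $\ip{gy}{gr}=\ip{y}{r}$ gives
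\[
gy=y+\theta^{-1}\ip{y}{\lambda}\rho .
\]
So $g$ is determined by the Leech root $gr$. In particular, $g$ is a power of $t$ if $\lambda=0$. If $g'\in\TT$ translates by $\mu$, then comparing $gg'r$ with $g'gr$ gives
\begin{equation}\label{comm}
gg'=t^n g'g,\qquad n=(\ip{\mu}{\lambda}-\ip{\lambda}{\mu})/\theta .
\end{equation}
\end{heading}

Let $X$ be the set of roots $r$ with $\phi_r\in R$. It is stable under $R$ and under multiplication by units. Let $\kappa$ be complex conjugation of the coordinates. Since $\kappa p=-p$, $\kappa l=l$ and $\kappa\phi_r\kappa=\phi_{\kappa r}^{-1}$, the map $\kappa$ preserves $L$, normalizes $R$ and preserves $X$.

\begin{lemma}\label{pairs}
Let $p\in l$ and $s=-\phi_p(l)$. Then $p$, $p-\rho$, $s$ and $s+\rho$ are Leech roots in $X$.
\end{lemma}

\begin{proof}
The reflection $\phi_q$ in a point $q$ multiplies the coordinate $x_q$ by $\omega$. So $h(s)=(\bar\psi-3-\omega)/\theta=1$, and all four vectors are Leech roots. Clearly $p,s\in X$.

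Let $l_1,l_2,l_3$ and $l_4=l$ be the lines through $p$. Write $(x_0;x_p;y_1,y_2,y_3,y_4)$ for the vector whose three coordinates on $l_i\setminus\{p\}$ equal $y_i$. Its inner product with $l_i$ is $x_p+3y_i-x_0$. Write $\sim$ for equivalence under the reflections in points. Then
\begin{align*}
l_1\sim(1;\omega;1,0,0,0)&\xrightarrow{\ \phi_{l_2}\ }(1-\omega;0;1,-\omega,0,0)\\
\sim(1-\omega;0;1,-\omega^2,0,0)&\xrightarrow{\ \phi_{l_2}\ }(2+3\omega^2;2\omega^2;1,\omega^2,0,0)\\
\sim(2+3\omega^2;2\omega^2;1,1,0,0)&\xrightarrow{\ \phi_{l_3}^{-1}\ }(-3\omega;-\theta;1,1,1,0)=:v\\
&\xrightarrow{\ \phi_{l_4}^{-1}\ }(\psi;1-\theta;1,1,1,1)=\rho-p .
\end{align*}
The inner products at the four arrows are $\omega-1$, $2\theta$, $\omega-1$, $\omega-1$. So the arrows add $-\omega l_2$, $2\omega^2l_2$, $l_3$, $l_4$. Hence $v$ and $p-\rho$ lie in $X$. So does $\omega^2\kappa v\sim(-3\omega;1-\omega;1,1,1,0)=s+\rho$.
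\end{proof}

\begin{proposition}\label{heis}
The group $R$ contains $\TT$, and it is the group generated by the reflections in all the Leech roots.
\end{proposition}

\begin{proof}
Suppose $r$ and $r+\rho$ are Leech roots in $X$. We have $\phi_r\rho=\rho-\omega^2r$, and this vector has inner product $\theta$ with $r+\rho$. So $\phi_{r+\rho}\phi_r\rho=-\omega\rho$. Therefore
\[
\zeta_r=-\omega^2\phi_{r+\rho}\phi_r\in R
\]
fixes $\rho$, preserves $H_r$, and acts as $-\omega^2$ on $H_r^\perp$. On $A$ it is the rotation by $-\omega^2$ about $[r]$. For two such roots, $\zeta_r\zeta_{r'}^{-1}$ lies in $\TT$ and translates $A$ by $(1+\omega^2)([r]-[r'])$.

The translation vectors of the elements of $\TT\cap R$ form a subgroup of $\Lambda$. Conjugation by $\zeta_r$ shows that it is an $\EE$-submodule. Since $1+\omega^2$ is a unit, \ref{pairs} shows that it contains all differences between the classes of the roots $p$ and $s=\omega^2p-l$. These roots span $L$ and have height 1. So every element of $L\cap\rho^\perp$ is a combination of them with coefficient sum zero, and the submodule is all of $\Lambda$.

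Since $\Lambda=\theta\Lambda'$, there are $\lambda,\mu\in\Lambda$ with $\ip{\lambda}{\mu}=\omega\theta$. Then $n=1$ in \eqref{comm}, so $t\in R$. Hence $\TT\subseteq R$, and $\TT$ is transitive on the Leech roots. So all Leech roots lie in $X$. Their reflections generate $R$, because $\phi_l=\phi_p^{-1}\phi_s\phi_p$.
\end{proof}

\begin{proposition}\label{reduce}
Every primitive null vector of $L$ that is orthogonal to no root lies in the orbit $R\rho$.
\end{proposition}

\begin{proof}
Let $v$ be such a vector, chosen in its $R$-orbit with $\abs{h(v)}$ minimal. If $h(v)=0$, then $v$ is a unit multiple of $\rho$, and we are done by \ref{sixteen}.

Otherwise put $u=v/h(v)$. By Theorem \ref{cover} and \ref{trans}, there is a Leech root $r$ with $0\le\N{u-r}\le3$. Put $z=\ip{u}{r}$, which is nonzero by hypothesis. Since $\N{u-r}=3-2\re z$, we have $0\le\re z\le\frac32$. Replacing $r$ by $r+n\rho$ adds $n\theta$ to $z$, so we may assume that the imaginary part of $z$ has absolute value at most $\sqrt3/2$.

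Thus, for a suitable $\epsilon=\pm1$, the number $z$ lies in the rectangle with sides parallel to the axes and opposite corners $0$ and $1-\omega^{-\epsilon}$. Its diagonal has length $\sqrt3$. As $z\ne0$,
\[
\abs{h(\phi_r^{\epsilon}u)}=\abs{1+\tfrac13(\omega^{\epsilon}-1)z}=\abs{z-(1-\omega^{-\epsilon})}/\sqrt3<1 .
\]
Since $\phi_r\in R$ by \ref{heis}, this contradicts the choice of $v$.
\end{proof}

\section{The automorphism group of L}

\begin{heading}{\bf Passing to a finite group.}\label{finite}
Let $\tilde\Gamma=\Gamma\cup\Gamma\kappa$, and use a subscript $\rho$ for stabilizers of $\rho$. By \ref{noroots} and \ref{reduce}, $\Gamma=R\,\Gamma_\rho$ and $\tilde\Gamma=R\,\tilde\Gamma_\rho$. The group $\Gamma_\rho$ permutes the Leech roots, so it normalizes $R$ by \ref{heis}. So does $\kappa$. Hence $R$ is normal in $\tilde\Gamma$.

Let $S$ and $N$ be the images of $\tilde\Gamma_\rho$ and $R_\rho$ in the finite orthogonal group of $(\Lambda,B)$. Each element of $S$ is $\EE$-linear or antilinear. The kernel of $\tilde\Gamma_\rho\to S$ is $\TT$, which lies in $R$. Therefore
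\[
\tilde\Gamma/R\cong S/N .
\]
By \ref{sixteen}, $N$ contains the scalars $-\omega^2$ (the image of $\zeta_r$) and the image of $G$. The group $G$ acts faithfully on $\Lambda$, as one sees from the vectors $p-q$.

Identify the points of $P^2(\FF_3)$ with $\FF_{27}^*/\{\pm1\}$. Multiplication by a generator gives an element $\gamma\in G$ of order 13. The Frobenius map gives $\sigma\in G$ with $\sigma\gamma\sigma^{-1}=\gamma^3$. We regard both as elements of $N$.
\end{heading}

\begin{lemma}\label{central}
The centralizer of $\gamma$ in $S$ consists of the 78 elements $\pm\omega^i\gamma^j$.
\end{lemma}

\begin{proof}
The cyclotomic polynomial $\Phi_{13}$ has degree 12 and is irreducible over $\QQ(\omega)$. So it is the characteristic polynomial of $\gamma$ on the $\EE$-lattice $\Lambda$. The $\EE$-linear maps commuting with $\gamma$ therefore lie in the field $\QQ(\omega)[\gamma]\cong\QQ(e^{2\pi i/39})$. The roots of unity of this field are the elements listed.

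Now suppose an antilinear $g\in S$ commutes with $\gamma$. Replacing $g$ by an odd power, we may assume that its order is a power of 2. Then $g^2$ is linear, so $g^2=\pm1$ by the first paragraph. We exclude each sign.

\emph{Suppose $g^2=-1$.} Both $g$ and $\gamma$ act linearly on $\Lambda/\theta\Lambda\cong\FF_3^{12}$. Since 3 has order 3 modulo 13, $\Phi_{13}$ is a product of four distinct irreducible cubics over $\FF_3$. For one such cubic $P$, the kernel of $P(\gamma)$ is 3-dimensional and stable under $g$. On this kernel $(\det g)^2=\det(-1)=-1$, which is impossible in $\FF_3$.

\emph{Suppose $g^2=1$.} Let $K$ be the $\ZZ$-lattice of vectors of $\Lambda$ fixed by $g$. It has rank 12, because multiplication by $\theta$ exchanges the two eigenspaces of $g$. Since $\Lambda$ is unimodular and $K$ is primitive, the $B$-dual of $K$ is the orthogonal projection $\frac12(1+g)\Lambda\subseteq\frac12K$. So the determinant of $B$ on $K$ is a power $2^m$.

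Now $\gamma$ acts on $K$ with characteristic polynomial $\Phi_{13}$, and so does $\gamma^2$. Hence on $K$,
\[
\det(\gamma-\gamma^{-1})=\det(\gamma^2-1)=\Phi_{13}(1)=13 .
\]
The form $B(x,\gamma y-\gamma^{-1}y)$ on $K$ is integral and alternating, so its determinant is the square of its Pfaffian. But this determinant is $13\cdot2^m$, which is not a square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $\langle\gamma\rangle$ is a Sylow 13-subgroup of $S$. Otherwise it would lie in a subgroup of order $13^2$, which is abelian, contradicting \ref{central}. Let $M$ be the normalizer of $\langle\gamma\rangle$ in $S$. Every $S$-conjugate of $\langle\gamma\rangle$ is a Sylow subgroup of the normal subgroup $N$, and hence is an $N$-conjugate of $\langle\gamma\rangle$. So $S=NM$, and $S/N\cong M/(M\cap N)$.

Conjugation on $\langle\gamma\rangle$ gives a homomorphism $M\to(\ZZ/13)^*$. Its kernel lies in $N$ by \ref{central}, and it sends $\sigma\in M\cap N$ to 3. Hence $\tilde\Gamma/R\cong S/N$ is a quotient of a subgroup of
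\[
(\ZZ/13)^*/\langle3\rangle\cong\ZZ/4 .
\]

The subgroup $\Gamma/R$ has index 2 in $\tilde\Gamma/R$, and the image of $\kappa$ is an involution outside it. In $\ZZ/4$ the only involution lies inside the subgroup of index 2. So $\tilde\Gamma/R$ has order 2, which means that $\Gamma=R$. Since $R=R_1=R_2\subseteq R(L)\subseteq\Gamma$, the four groups coincide.
\end{proof}

\begin{thebibliography}{CPS}
\bibitem[A1]{A1} D. Allcock, The Leech lattice and complex hyperbolic reflections, \emph{Invent. Math.} 140 (2000), 283--301.
\bibitem[A2]{A2} D. Allcock, On the $Y_{555}$ complex reflection group, \emph{J. Algebra} 322 (2009), 1454--1465; arXiv:0802.1082.
\bibitem[AB]{AB} D. Allcock and T. Basak, Generators for a complex hyperbolic braid group, \emph{Geom. Topol.} 22 (2018), 3435--3500.
\bibitem[Ba]{Ba} T. Basak, The complex Lorentzian Leech lattice and the bimonster, \emph{J. Algebra} 309 (2007), 32--56; arXiv:math/0508228.
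\bibitem[Bo]{Bo} R. E. Borcherds, The Leech lattice, \emph{Proc. Roy. Soc. London A} 398 (1985), 365--376.
\bibitem[C1]{C1} J. H. Conway, A characterisation of Leech's lattice, \emph{Invent. Math.} 7 (1969), 137--142.
\bibitem[C2]{C2} J. H. Conway, A group of order 8,315,553,613,086,720,000, \emph{Bull. London Math. Soc.} 1 (1969), 79--88.
\bibitem[C3]{C3} J. H. Conway, The automorphism group of the 26-dimensional even unimodular Lorentzian lattice, \emph{J. Algebra} 80 (1983), 159--163.
\bibitem[CPS]{CPS} J. H. Conway, R. A. Parker and N. J. A. Sloane, The covering radius of the Leech lattice, \emph{Proc. Roy. Soc. London A} 380 (1982), 261--290.
\bibitem[CS]{CS} J. H. Conway and C. S. Simons, 26 implies the Bimonster, \emph{J. Algebra} 235 (2001), 805--814.
\end{thebibliography}

\end{document}
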